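\documentclass[aps,pre,preprint,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Dm}{\mathsf{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Stable Self-similar Turing Patterns: Existence, Symmetries and Scaling Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Self-similar Turing patterns have been seen in simulations of the BVAM model with diffusion coefficients proportional to $r^{-\lambda}$. Here we prove that exactly self-similar stationary patterns require $\lambda=-2$, and we construct them for this exponent near the Turing threshold. In the plane we obtain logarithmic spirals with any number of arms, and spot lattices with any sufficiently large parastichy numbers. These include every order of rotational symmetry and Fibonacci phyllotaxis, and their scaling ratio is given explicitly. In the disc with zero flux we obtain $n$-fold spot patterns, for all large $n$, that converge to a self-similar lattice at the centre. All these patterns are linearly stable against arbitrary square integrable perturbations, up to rotation in the disc. On annuli, the $n$-fold patterns persist for an interval of exponents around $-2$ and are nonlinearly stable.
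\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}
A Turing instability in a homogeneous medium selects one wavelength. In a heterogeneous medium the wavelength can vary with position, and a single motif may be repeated at many sizes. A simple description of such a medium is the power-law diffusion coefficient $r^{-\lambda}$ of O'Shaughnessy and Procaccia~\cite{Procaccia}, which gives subdiffusion for $\lambda>0$ and superdiffusion for $\lambda<0$. Berding {\it et al.}~\cite{Berding} used $\lambda=-2$ in a model of the sunflower head and found linear modes shaped as logarithmic spirals. Hern\'andez {\it et al.}~\cite{Source} integrated the BVAM model~\cite{BVAM} in a disc and, for $\lambda=-1.95$, observed spirals and apparently self-similar patterns with two- to six-fold symmetry. That work is the closest to ours. Its evidence for self-similarity is numerical, and its analysis is linear and restricted to $\lambda>-2$.

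Other studies of heterogeneous Turing systems treat weakly varying diffusion coefficients~\cite{Benson}, instability conditions in more general media~\cite{Krause,VanGorder}, and diffusion of Legendre type~\cite{Legendre}; see also~\cite{Recent}. Phyllotactic patterns have been explained through triads of interacting modes~\cite{Shipman} and produced behind moving fronts~\cite{Pennybacker,Facchini}. On the rigorous side, the stability of planar stripes is understood near onset~\cite{Mielke}, also in the presence of weak advection~\cite{Yang}. We know of no proof that a nonlinear Turing system with power-law diffusion has stable self-similar spirals or spot lattices. The classical patterns cannot simply be transplanted by a conformal map, because the gradient of the diffusion coefficient makes the two species drift at different speeds.

In this work we give such a proof. We let the drift be of the same order as the amplitude of the pattern. The drift then selects the radial wavenumbers, and it also opens a gap in the spectrum that is large enough to survive all higher order corrections. Several ingredients are classical: amplitude equations for stripes and hexagons~\cite{Newell,Cross}, wavenumber selection by curvature or by ramps~\cite{Pomeau,Kramer}, the splitting of a pattern into a far field and a boundary layer~\cite{Morrissey}, and the stabilizing effect of exponential weights~\cite{Sattinger}. In our problem the weight is simply the area element.

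Subsection~\ref{ssec:1} rewrites the diffusion operator on a cylinder. Section~\ref{sec:2} introduces the model and studies its amplitude equations. Section~\ref{sec:3} states and proves the theorems, and Section~\ref{sec:4} compares them with~\cite{Source} and describes their limits.

\subsection{Generalized Diffusion on a Cylinder}\label{ssec:1}
Let $\nabla^2_\lambda=\nabla\cdot(r^{-\lambda}\nabla)$ in two dimensions. In terms of $s=-\ln r$,
\begin{equation}\label{eq:cyl}
\nabla_\lambda^2=r^{-(\lambda+2)}\bigl(\partial_s^2+\lambda\partial_s+\partial_\theta^2\bigr).
\end{equation}
We consider the plane, the unit disc, and annuli $\rho<r<1$, always with zero flux at the boundary. Norms and scalar products are those of $L^2$ with the ordinary area element, unless stated otherwise. In this space $\nabla_\lambda^2$ is self-adjoint and nonpositive. For $\lambda=-2$, multiplication by $r$ transforms it unitarily into $\partial_s^2+\partial_\theta^2-1$ on a flat cylinder, with a Robin condition at each boundary. The origin lies at $s=+\infty$ and needs no condition.

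A {\it similarity} $T$ is a rotation composed with a contraction $r\mapsto r/\Lambda$, where $\Lambda>1$. A pattern $U$ is {\it self-similar} if $U\circ T=U$. The patterns constructed below are smooth for $r>0$, with $U$ and $r\nabla U$ bounded. Their flux through a small circle therefore tends to zero, so there is no hidden source at the origin.

\section{The Model}\label{sec:2}
With $U=(u,v)$ and $\Dm=\operatorname{diag}(D,1)$, the model of~\cite{Source} is
\begin{equation}\label{eq:RD}
\begin{split}
\partial_tU&=\delta\Dm\nabla_\lambda^2U+F(U),\\
F(U)&=JU-(\alpha r_1uv^2+r_2uv)\begin{pmatrix}1\\-1\end{pmatrix},\qquad
J=\begin{pmatrix}\alpha&1\\-\alpha&\beta\end{pmatrix}.
\end{split}
\end{equation}
We fix $0<\alpha<-\beta<1$ and $r_1>0$. The Turing threshold is $D_c=\alpha/(1+\sqrt{1+\beta})^2<1$. For $D$ slightly below $D_c$, put $\zeta=(\alpha+\beta D)/(2D)$, $\zeta_1=\zeta-1-\beta$ and
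\begin{equation}\label{eq:par}
\ve=\sqrt{1-\frac{\alpha(1+\beta)}{D\zeta^2}},\qquad
\kappa=\frac2\ve\sqrt{\frac\delta\zeta},\qquad
q=\frac{|r_2|}{\zeta\ve}\sqrt{\frac{\zeta_1}{\alpha r_1D}} .
\end{equation}
As $D\to D_c$ we have $\ve\to0$ and $\zeta_1\to\sqrt{1+\beta}>0$. We use $(\ve,\kappa,q)$ as parameters in place of $(D,\delta,|r_2|)$. They measure the distance to threshold, the drift and the quadratic reaction.

Introduce the coordinates $\bx=(x,y)=\sqrt{\zeta/\delta}\,(-\ln r,\theta)$ and $(X,Y)=\ve\bx$. Then $r=e^{-\kappa X/2}$, the period of $Y$ is $4\pi/\kappa$, and Eq.(\ref{eq:cyl}) gives
\begin{equation}\label{eq:L}
L:=\frac\delta\zeta\nabla_\lambda^2=r^{-(\lambda+2)}\Bigl(\Delta+\frac{\lambda\ve\kappa}2\partial_x\Bigr),\qquad \Delta=\partial_x^2+\partial_y^2 .
\end{equation}
The vectors $e_0=(-\zeta_1,D\zeta)$ and $e_1=(\zeta,-D\zeta)$ form a basis, and direct multiplication shows that
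\[
(\zeta\Dm)^{-1}Je_0=e_0-\ve^2e_1,\quad (\zeta\Dm)^{-1}Je_1=e_1-e_0,\quad (\zeta\Dm)^{-1}(1,-1)^{\top}=\frac{e_1}{D\zeta^2}.
\]
Write $U=S(\phi\,e_0+\ve\psi\,e_1)$, where $S^2=\ve^2/(\alpha r_1D\zeta_1)$ and $Sr_2\le0$. Then Eq.(\ref{eq:RD}) is exactly
\begin{equation}\label{eq:NF}
\begin{split}
(\zeta\Dm)^{-1}\partial_t(\phi\,e_0+\ve\psi\,e_1)&=\bigl[(L+1)\phi-\ve\psi\bigr]e_0+\ve\bigl[(L+1)\psi-\ve f\bigr]e_1,\\
f&=\phi+(\phi-\ve\zeta\psi/\zeta_1)(\phi-\ve\psi)(q-\phi+\ve\psi).
\end{split}
\end{equation}
Notice that $f=f_0(\phi)+O(\ve)$, with $f_0=\phi+q\phi^2-\phi^3$. Stationary states $Z=(\phi,\psi)$ solve
\begin{equation}\label{eq:stat}
(L+1)Z=\ve G(Z),\qquad G=(\psi,f).
\end{equation}
For later use, the $e_1$-component of $(\zeta\Dm)^{-1}e_0$ is $-\tau$, where
\[
\tau=\frac{(1-D)\zeta_1}{D\zeta(1+\beta)}>0 .
\]

\subsection{Model Amplitude Analysis}\label{ssec:2}
This subsection studies a limit problem. Its relation to Eq.(\ref{eq:RD}) is proved in Section~\ref{sec:3}.

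Let $\hat k_j=(c_j,s_j)$, with $j$ taken modulo $3$, be unit vectors with zero sum. For $\phi=\sum_jA_je^{i\hat k_j\cdot\bx}+c.c.$, the mean of $-\phi^2/2-q\phi^3/3+\phi^4/4$ is
\[
\mathcal W(A)=-\sum_j|A_j|^2-4q\re(A_1A_2A_3)+\frac32\sum_j|A_j|^4+6\sum_{i<j}|A_i|^2|A_j|^2 ,
\]
and the coefficient of $e^{i\hat k_j\cdot\bx}$ in $f_0(\phi)$ is
\[
g_j(A)=-\frac{\partial\mathcal W}{\partial\bar A_j}=A_j\bigl(1-3|A_j|^2-6|A_{j+1}|^2-6|A_{j+2}|^2\bigr)+2q\bar A_{j+1}\bar A_{j+2}.
\]
The amplitude equations are
\begin{equation}\label{eq:amp}
4c_j^2(\partial_X-\kappa/2)^2A_j+g_j(A)=0 .
\end{equation}
In the plane, $X\in\mathbb R$ and the orientation of the $\hat k_j$ is arbitrary. In the disc $X\in[0,\infty)$, and in the annulus $X\in[0,X_0]$ with $X_0\ge1$. In these two cases we take $\hat k_1=(1,0)$, $\hat k_{2,3}=(-1/2,\pm\sqrt3/2)$ and $A_2=A_3$, and at each end point we impose
\begin{equation}\label{eq:bc}
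\im A_j=0,\qquad \re(\partial_X-\kappa/2)A_j=0 .
\end{equation}

For $\kappa=0$ the classical hexagons are $A_j=a$, where
\begin{equation}\label{eq:a}
15a^2=1+2qa,\qquad a=\bigl(q+\sqrt{q^2+15}\bigr)/15 .
\end{equation}
Let $H$ be the Hessian of $\mathcal W$ on real amplitudes. At $A_j=a$ its eigenvalues are $4a(15a-q)$ and, twice, $4a(2q-3a)$. They are all positive exactly when $q>\sqrt3/4$. We fix a compact interval $I\subset(\sqrt3/4,\infty)$ and take $q\in I$.

\begin{lemma}\label{lem:1}
For small $\kappa$, Eq.(\ref{eq:amp}) has a constant real solution $a_j^\infty=a+O(\kappa^2)$ for every orientation. In the disc and the annulus, Eqs.(\ref{eq:amp}) and (\ref{eq:bc}) have a real solution $a_j(X)=a+O(\kappa)$, with $a_2=a_3$. In the disc, $a_j-a_j^\infty=O(e^{-\nu X})$ for a fixed small $\nu>0$. The estimates hold in $C^2$, uniformly in $X_0\ge1$.
\end{lemma}
\noindent{\it Proof.} The first claim follows from the implicit function theorem, since $H$ is invertible. For the second, the linearization at $\kappa=0$ is $4\operatorname{diag}(c_j^2)\partial_X^2-H/2$ with Neumann data. Simultaneous diagonalization reduces it to scalar operators $\partial_X^2-d$ with $d>0$. These are invertible on bounded functions, uniformly in $X_0\ge1$, and on functions $O(e^{-\nu X})$ on the half-line. We apply the implicit function theorem to $a_j-a_j^\infty$ in these spaces. Uniqueness gives $a_2=a_3$. \hfill$\square$

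From now on $\kappa\le\kappa_0$, where $\kappa_0\le1$ is small and depends only on $I$. In particular $H$ is uniformly positive along the profiles. We also fix arbitrary $\kappa_1\in(0,\kappa_0)$ and $\rho_0\in(0,1/2)$, and take $\kappa\ge\kappa_1$ and $\rho\in[\rho_0,1/2]$. Constants may depend on $\alpha,\beta,r_1,I,\kappa_1,\rho_0$. In the plane we write $a_j=a_j^\infty$.

Stability will be decided by the quadratic form
\[
\mathcal Q(b)=\iint\Bigl[8\sum_j|\hat k_j\cdot\nabla b_j|^2+\mathcal W''(b,b)\Bigr]dX\,dY ,
\]
where $\mathcal W''$ is evaluated at $(a_1,a_2,a_3)$. Norms of amplitudes refer to $dX\,dY$. Put $b_j=\mu_j+i\eta_j$ and $\tilde a_j=e^{-\kappa X/2}a_j$. Equation (\ref{eq:amp}) reads
\[
-1+3a_j^2+6a_{j+1}^2+6a_{j+2}^2=4c_j^2\tilde a_j''/\tilde a_j+2qa_{j+1}a_{j+2}/a_j ,
\]
and $\tilde a_j'=0$ at the end points. The coefficient of $\eta_j^2$ in $\mathcal W''$ is twice the left side, and that of $\eta_j\eta_{j+1}$ is $8qa_{j+2}$. One integration by parts therefore gives
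\begin{equation}\label{eq:squares}
\begin{split}
\mathcal Q=\iint\Bigl[&\,8\sum_j|\hat k_j\cdot\nabla\mu_j|^2+\mu\cdot H\mu\\
&+8\sum_j\tilde a_j^2\Bigl|\hat k_j\cdot\nabla\frac{\eta_j}{\tilde a_j}\Bigr|^2+4qa_1a_2a_3\Bigl(\sum_j\frac{\eta_j}{a_j}\Bigr)^2\Bigr]dX\,dY .
\end{split}
\end{equation}

\begin{lemma}\label{lem:2}
There is $\sigma_1>0$ such that $\mathcal Q(b)\ge\sigma_1\|b\|^2$ in the plane. In the disc and the annulus, if $\eta_1=\eta_2+\eta_3=0$ at $X=0$, then
\[
\mathcal Q(b)+\langle\eta^0,\eta\rangle^2\ge\sigma_1\|b\|^2,
\]
where $\eta^0$ is the unit vector proportional to $(0,\tilde a_2,-\tilde a_2)$.
\end{lemma}
\noindent{\it Proof.} All four terms in Eq.(\ref{eq:squares}) are nonnegative, and the second controls $\mu$. In the plane,
\[
\|\tilde a_j\hat k_j\cdot\nabla(\eta_j/\tilde a_j)\|^2=\|\hat k_j\cdot\nabla\eta_j\|^2+\tfrac14c_j^2\kappa^2\|\eta_j\|^2 .
\]
At least two of the $|c_j|$ are $\ge1/2$. This controls two of the $\eta_j$, and the last term controls the remaining one.

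In the other cases the Fourier modes $e^{i\ell Y}$, $\ell\in(\kappa/2)\mathbb Z$, decouple. Write the coefficient of one mode as $\eta_j=\tilde a_je^{-i\ell s_jX/c_j}n_j(X)$. The third term becomes $8\sum_jc_j^2\tilde a_j^2|n_j'|^2$. On either interval, integration by parts and the Cauchy--Schwarz inequality give
\[
\int e^{-\kappa X}|n_j-n_j(0)|^2dX\le\frac4{\kappa^2}\int e^{-\kappa X}|n_j'|^2dX .
\]
By the conditions at $X=0$, it follows that
\[
\eta=n_2(0)\,\tilde a_2\,\bigl(0,\,e^{i\sqrt3\ell X},\,-e^{-i\sqrt3\ell X}\bigr)
\]
up to an error of squared norm at most $C\mathcal Q$. The last term of Eq.(\ref{eq:squares}) now yields $|n_2(0)|^2\int_0^1\sin^2(\sqrt3\ell X)\,dX\le C\mathcal Q$. This integral is bounded below for $|\ell|\ge\kappa_1/2$. For $\ell=0$, the product $\langle\eta^0,\eta\rangle$ controls $n_2(0)$. \hfill$\square$

\section{Analytical Results}\label{sec:3}
\subsection{Exponents different from $-2$}\label{ssec:3}
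\begin{theorem}\label{th:1}
Let $\lambda\ne-2$, and let $U$ be a stationary solution of Eq.(\ref{eq:RD}) in a punctured disc. Suppose that, for a similarity $T$, the magnifications $U\circ T^p$ converge locally uniformly in $r>0$ as $p\to\infty$. Then their limit is constant. In particular, every self-similar stationary solution is constant.
\end{theorem}
\noindent{\it Proof.} The function $U_p=U\circ T^p$ solves $\Lambda^{p(\lambda+2)}\delta\Dm\nabla_\lambda^2U_p+F(U_p)=0$, and the limit $U_\infty$ is self-similar. We pass to the limit in the sense of distributions. If $\lambda<-2$, then $F(U_\infty)=0$. Since $F_1+F_2=(1+\beta)v$ and $F_1(u,0)=\alpha u$, this forces $U_\infty=0$. If $\lambda>-2$, then $\nabla_\lambda^2U_\infty=0$. By self-similarity each component attains its maximum in $1\le r\le\Lambda$, so it is constant by the strong maximum principle. \hfill$\square$

Thus the self-similarity seen at $\lambda=-1.95$ is approximate and cannot continue down to the origin.

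\subsection{Critical superdiffusion}\label{ssec:4}
Take integers $m_1+m_2+m_3=0$, not all zero. The $|m_j|$ will be the parastichy numbers, which count the spirals in the three families of rows of spots. Define
\begin{equation}\label{eq:M}
\begin{gathered}
n=\gcd(m_1,m_2),\qquad M^2=m_1^2+m_1m_2+m_2^2,\qquad \delta_M=\frac{3\zeta}{4M^2},\\
h=\ve+\frac{|\delta/\delta_M-1|+|\lambda+2|}{\ve}.
\end{gathered}
\end{equation}
Let $\mathcal L=\delta\Dm\nabla_\lambda^2+F'(U)$ be the linearization at a stationary state, acting on all of $L^2$, with no symmetry imposed. We call $U$ {\it linearly stable} if the spectrum of $\mathcal L$ lies in $\re\gamma\le-\sigma\ve^2$. We call it {\it linearly stable up to rotation} if this holds except for an algebraically simple eigenvalue $0$, with eigenfunction $\partial_\theta U$. Since $\mathcal L$ generates an analytic semigroup, linear perturbations then converge exponentially to zero or to a multiple of $\partial_\theta U$, respectively.

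There are constants $h_0,\sigma>0$ such that the next three theorems hold whenever $q\in I$, $\kappa\in[\kappa_1,\kappa_0]$ and $h\le h_0$.

\begin{theorem}[plane]\label{th:2}
For $\lambda=-2$, Eq.(\ref{eq:RD}) has a linearly stable stationary solution in the plane,
\[
U=S\Bigl[2\sum_ja_j^\infty\cos(m_j\theta-l_j\ln r)\,e_0+O(h)\Bigr],\qquad l_j=\frac{m_{j+1}-m_{j+2}}{\sqrt3}+O(h),
\]
uniformly in $r>0$. Its rotational symmetry has order exactly $n$, and it is exactly self-similar with ratio
\begin{equation}\label{eq:ratio}
\ln\Lambda=\frac{\sqrt3\,\pi n}{M^2}\bigl(1+O(\ve h)\bigr).
\end{equation}
\end{theorem}

\begin{theorem}[disc]\label{th:3}
For $\lambda=-2$ and $m=(0,n,-n)$, Eq.(\ref{eq:RD}) has a stationary solution $U$ in the unit disc with zero flux, which is even and $2\pi/n$-periodic in $\theta$. It is linearly stable up to rotation, and
\[
|U-U^\infty|\le C\ve\,r^{\sigma},
\]
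where $U^\infty$ is a dilation of the solution in Theorem~\ref{th:2}.
\end{theorem}

\begin{theorem}[annulus]\label{th:4}
Let $m=(0,n,-n)$, and let $\lambda$ be any exponent allowed by $h\le h_0$. Let $\rho=\exp(-2\pi N\sqrt{\delta/\zeta})\in[\rho_0,1/2]$, with $N$ an integer. Then Eq.(\ref{eq:RD}) has a stationary solution in $\rho<r<1$ with zero flux,
\[
U=S\bigl[\bigl(2a_1(X)\cos x+4a_2(X)\cos(x/2)\cos n\theta\bigr)e_0+O(h)\bigr],
\]
which is linearly stable up to rotation. It is also nonlinearly stable: every solution that starts close enough in the uniform norm stays close and converges exponentially to a rotation of $U$.
\end{theorem}

Every triple with large $M$ is covered by Theorem~\ref{th:2}, since we may take $\ve=\sqrt3/(\kappa M)$, which gives $\delta=\delta_M$ and $h=\ve$. Hence every order of symmetry $n\ge1$ occurs, and so does every large pair of consecutive Fibonacci numbers. Theorems~\ref{th:3} and \ref{th:4} have $M=n$ and cover every large $n$. Their patterns consist of staggered circles of $n$ spots, with successive radii in a ratio close to $e^{\sqrt3\pi/n}$.

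A weaker quadratic reaction gives spirals, with no tuning of $\delta$.

\begin{theorem}[spirals]\label{th:5}
Let $\lambda=-2$, $0\le q\le\sqrt3/2$ and $\kappa_1\le\kappa\le1/\kappa_1$. For small $\ve$ and every integer $m$ with $\delta m^2\le(1-\kappa_1)\zeta$, Eq.(\ref{eq:RD}) has a nonconstant, linearly stable stationary solution in the plane. It is a $2\pi$-periodic function of $m\theta-l\ln r$, where $l=\sqrt{\zeta/\delta-m^2}+O(\ve)$.
\end{theorem}

We prove existence in Subsections~\ref{ssec:5} and \ref{ssec:6}, and stability in Subsection~\ref{ssec:7}.

\subsection{Patterns in the plane}\label{ssec:5}
The vectors $\hat k_j=(c_j,s_j)=(m_{j+1}-m_{j+2},\sqrt3\,m_j)/(2M)$ have unit length and zero sum. Define $\varsigma=O(h)$ by $1+\ve\varsigma=\sqrt{\delta/\delta_M}$, and put
\[
k_j=\bigl(c_j+\ve K_j,\ (1+\ve\varsigma)s_j\bigr),\qquad K_1+K_2+K_3=0 .
\]
The angular part of $k_j\cdot\bx$ is then $m_j\theta$, and the $K_j$ are unknown. We look for $Z\in H^6(\mathbb T^2)$ as a function of the phases $k_1\cdot\bx$ and $k_2\cdot\bx$.

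The operator $L+1$ multiplies $e^{ik\cdot\bx}$ by $1-|k|^2-i\ve\kappa k_x$. At $\ve=0$ this factor vanishes for $k=\pm k_j$, and has modulus at least $1$ at the other lattice points. By the implicit function theorem, the projection of Eq.(\ref{eq:stat}) on those other modes determines them as smooth $O(\ve)$ functions of the critical amplitudes and the parameters. At $k_j$ the factor is $\ve d_j$, with
\[
d_j=-c_j(2K_j+i\kappa)+O(\ve+|\varsigma|).
\]
If $A_j$ are the critical amplitudes of $\phi$, those of $\psi$ must be $d_jA_j$. It remains to solve $d_j^2A_j=g_j(A)+O(\ve)$. Setting $A_j=R_je^{i\Phi/3}$, we obtain the following six real equations, up to terms that are $O(h)$ in $C^1$:
\begin{equation}\label{eq:red}
\begin{split}
c_j^2(4K_j^2-\kappa^2)R_j&=R_j(1-3R_j^2-6R_{j+1}^2-6R_{j+2}^2)+2qR_{j+1}R_{j+2}\cos\Phi,\\
4\kappa c_j^2K_jR_j&=-2qR_{j+1}R_{j+2}\sin\Phi .
\end{split}
\end{equation}
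They are solved by $R_j=a_j^\infty$, $K_j=\Phi=0$, and the Jacobian there is block diagonal. The block of the $R_j$ is $H/2-\kappa^2\operatorname{diag}(c_j^2)$, which is invertible. A null vector of the other block satisfies
\[
4\kappa c_j^2a_jK_j=-2qa_{j+1}a_{j+2}\Phi,\qquad \sum_jK_j=0 .
\]
If some $c_j=0$, then $\Phi=0$. Otherwise all $K_j$ have the sign of $-\Phi$, and again $\Phi=0$. At least two $c_j$ are nonzero, so all $K_j$ vanish. The orientation, $q$ and $\kappa$ range over a compact set. The implicit function theorem thus gives a locally unique exact solution with $R_j-a_j^\infty$, $K_j$ and $\Phi$ all $O(h)$. This proves the expansion in Theorem~\ref{th:2}.

Since $A_1A_2\ne0$, a translation of $(x,\theta)$ preserves the solution exactly when it preserves both phases modulo $2\pi$. The pure rotations with this property form a group of order $n$. The least positive shift of $x$ is $2\pi n/|k_{1x}m_2-k_{2x}m_1|$. As $c_1m_2-c_2m_1=M$, this gives Eq.(\ref{eq:ratio}). For $m=(0,n,-n)$, local uniqueness makes the solution invariant under the exchange of the indices $2$ and $3$. It is then even in $y$, and $k_{2x}=k_{3x}=-k_{1x}/2$.

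For Theorem~\ref{th:5} we use a single phase, with $k_1=(c_1+\ve K_1,s_1)$, $s_1=m\sqrt{\delta/\zeta}$ and $c_1=\sqrt{1-s_1^2}$. The same reduction, with a positive amplitude $R_1$, gives
\[
c_1^2(2K_1+i\kappa)^2=1-3R_1^2+O(\ve).
\]
At $\ve=0$ this has the nondegenerate solution $K_1=0$, $R_1=a_*$, where $3a_*^2=1+\kappa^2c_1^2$. It therefore persists, with $O(\ve)$ corrections.

\subsection{Zero flux boundaries}\label{ssec:6}
Let $m=(0,n,-n)$ and $Z=\sum_{p\ge0}Z_p(x)\cos(pn\theta)$. We measure $Z$ at each $x$ by the algebra norm $\sum_p(1+p)|Z_p|$. Multiplying Eq.(\ref{eq:stat}) by $r^{\lambda+2}=1+O(\ve h)$ gives
\begin{equation}\label{eq:modes}
Z_p''+\tfrac12\lambda\ve\kappa Z_p'+(1-p^2k_y^2)Z_p=\ve\bigl[G_p(Z)+O(h)\bigr],\qquad k_y=\tfrac{\sqrt3}2+O(\ve h).
\end{equation}
In this subsection, estimates of remainders also hold for their derivatives with respect to the unknowns, uniformly in $x$ and on bounded sets. The remainder in Eq.(\ref{eq:modes}) vanishes for $\lambda=-2$.

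{\it Modes $p\ge2$.} The Neumann Green function of the left side is bounded by $Cp^{-1}e^{-p|x-x'|/2}$. It defines an operator $\mathcal K$ that is bounded in the uniform norm, with or without the weight $e^{\nu X}$. The sum $Z^c$ of these modes must satisfy
\begin{equation}\label{eq:closed}
Z^c=\ve\mathcal K\bigl[G^c(Z)+O(h)\bigr].
\end{equation}

{\it Modes $p=0,1$.} Put $\omega_0=1$ and $\omega_1=1/2$. In the disc let $k=1+O(\ve h)$ be the number $k_{1x}$ found above, and in the annulus let $k=1$. Define $B_p\in\mathbb C^2$ by
\[
Z_p=B_pe^{ik\omega_px}+c.c.,\qquad Z_p'=ik\omega_pB_pe^{ik\omega_px}+c.c.
\]
Zero flux means $\im B=0$ at $x=0$, and in the annulus also at $x=2\pi N$. Equation (\ref{eq:modes}) becomes
\[
\frac{dB_p}{dX}=\mathcal F_p(kx,B,Z^c)+O(h),\qquad
\mathcal F_p=\frac{e^{-ik\omega_px}}{2i\omega_p}\Bigl[\frac\kappa kZ_p'+G_p(Z)\Bigr].
\]
The function $\mathcal F$ is $4\pi$-periodic in its first argument. Let $\bar{\mathcal F}(B)$ be the mean of $\mathcal F(\cdot,B,0)$, and let $\Xi(\cdot,B)$ be the primitive with zero mean of $\mathcal F(\cdot,B,0)-\bar{\mathcal F}(B)$. The usual averaging substitution $B=P+\ve\Xi(kx,P)$ yields
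\begin{equation}\label{eq:avg}
\frac{dP}{dX}=\bar{\mathcal F}(P)+\bigl[\mathcal F(kx,P,Z^c)-\mathcal F(kx,P,0)\bigr]+O(h),
\end{equation}
with boundary conditions $\im P+O(\ve)=0$.

Call $A_1$ and $2\bar A_2$ the $\phi$-components of $P_0$ and $P_1$. In the limit equation $P'=\bar{\mathcal F}(P)$, each $\psi$-component is $2i\omega_p(\partial_X-\kappa/2)$ applied to the corresponding $\phi$-component. Eliminating it gives Eq.(\ref{eq:amp}), while $\im P=0$ gives Eq.(\ref{eq:bc}). Lemma~\ref{lem:1} thus provides a solution $P^0(X)$ of the limit problem. In the disc it tends to a constant $P^\infty$.

{\it Nondegeneracy.} The limit problem, linearized at $P^0$, has no nonzero bounded solution. Indeed, let $b_j$ be the amplitudes of such a solution multiplied by $e^{-\kappa X/2}$. Then $\eta_j=\mu_j'=0$ at the end points, and integration by parts gives $\mathcal Q(b)=0$. By Eq.(\ref{eq:squares}), $\mu=0$ and each $\eta_j/\tilde a_j$ is constant, hence zero.

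{\it The annulus.} The linearized limit problem has eight real equations and eight boundary conditions. It is injective and therefore invertible, uniformly since $X_0$, $q$ and $\kappa$ lie in a compact set. Consider Eqs.(\ref{eq:closed}), (\ref{eq:avg}) and the boundary conditions as one equation for $(P,Z^c)\in C^1\times C^0$, with derivatives taken in $X$. At $(P^0,0)$ the residual is $O(h)$. Up to $O(h)$ the derivative is block triangular, with a bounded off-diagonal block, and its diagonal blocks are the linearized limit problem and the identity. Second derivatives are uniformly bounded. The Newton--Kantorovich theorem gives an exact solution within $O(h)$ of $(P^0,0)$.

{\it The disc.} Let $Z^\vartheta$ be the solution of Theorem~\ref{th:2} shifted by $x\mapsto x+\vartheta$. It solves the differential equations exactly, but need not satisfy the boundary condition. Its coordinates obey
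\[
P_p^\vartheta=e^{i\omega_p\vartheta}P_p^\infty+O(h),\qquad Z^{c,\vartheta}=O(h),
\]
uniformly in $x$, together with two derivatives in $\vartheta$. We set $P=P^\vartheta+\hat P$ and $Z^c=Z^{c,\vartheta}+\hat Z$, with unknowns
\[
(\vartheta,\hat P,\hat Z)\in\mathbb R\times e^{-\nu X}C_b^1\times e^{-\nu X}C_b^0 .
\]
We subtract from Eq.(\ref{eq:avg}) the same equation for $Z^\vartheta$, and we replace Eq.(\ref{eq:closed}) by
\[
\hat Z=\ve\mathcal K\bigl[G^c(Z)-G^c(Z^\vartheta)\bigr]+E^\vartheta .
\]
Here $E^\vartheta=O(he^{-x})$ is the decaying homogeneous solution that cancels $\partial_xZ^{c,\vartheta}$ at $x=0$. All terms now decay like $e^{-\nu X}$. At $(0,P^0-P^\infty,0)$ the residual is $O(h)$, and the derivative has the same triangular form as before. We only need to invert the linearized limit problem in the unknowns $(\vartheta,\hat P)$.

For this we count the exponential solutions $e^{zX}$ at $X=\infty$. For real perturbations, $(z-\kappa/2)^2$ takes two positive values that are bounded below as $\kappa\to0$. This gives two negative and two positive exponents. For perturbations $ia_j^\infty\varphi_j$ the equations are
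\[
4c_j^2a_j^2(z^2-\kappa z)\varphi_j=2qa_1a_2^2(\varphi_1+2\varphi_2),\qquad j=1,2,
\]
with $a_j=a_j^\infty$. Hence $z^2-\kappa z$ is either zero or a positive number bounded below, and $z$ is $0$, $\kappa$, one further positive number or one negative number. For small $\nu$, exactly three exponents lie below $-\nu$ and the others lie above it. By the exponential dichotomy on the half-line, the differential operator on $\hat P$ is onto, with a three dimensional kernel. Together with $\vartheta$ this gives four parameters for four real boundary conditions, so the index is zero. An element of the kernel gives the bounded solution $\hat P_p+i\omega_p\vartheta P_p^\infty$, which vanishes by nondegeneracy. Thus $\vartheta=0$ and $\hat P=0$, and the operator is invertible.

The Newton--Kantorovich theorem again gives an exact solution, now with $\vartheta=O(h)$ and $Z-Z^\vartheta=O(e^{-\nu X})=O(r^{2\nu})$. This is the estimate of Theorem~\ref{th:3}. In both domains the solution is smooth by elliptic regularity.

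For all three spot patterns we have shown that
\begin{equation}\label{eq:lead}
\phi=2\sum_ja_j(\ve x)\cos(k_j\cdot\bx)+O(h),\qquad k_j=\hat k_j+O(\ve h),\qquad\sum_jk_j=0,
\end{equation}
uniformly in $\bx$. This expansion may be differentiated once in $y$.

\subsection{Stability}\label{ssec:7}
For any of the solutions above, put $V=-f_0'(\phi)=3\phi^2-2q\phi-1$. Let $w_0=\partial_y\phi/\|\partial_y\phi\|$ in the disc and the annulus, and $w_0=0$ in the plane. Define
\[
Q(w)=\ve^{-2}\|(L+1)w\|^2+\langle w,Vw\rangle+\tau|\langle w_0,w\rangle|^2 .
\]
We first bound this form from below, and then reduce the spectral problem to it. For spirals, $h$ stands for $\ve$.

\begin{lemma}\label{lem:3}
There is $\sigma_2>0$ such that, for each fixed $C_1$,
\[
Q(w)\ge\sigma_2\|w\|^2-o(1)\qquad(h\to0),
\]
uniformly over real $w$ in the domain of $L$ with $\|w\|\le1$ and $\|(L+1)w\|\le C_1\ve$.
\end{lemma}
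\noindent{\it Proof.} We multiply $w$ and $w_0$ by $r$, normalized so that norms become those of $dx\,dy$, and keep their names. The hypotheses bound the Dirichlet form of $L$, so the new $w$ is bounded in $H^1$. By Eq.(\ref{eq:L}), the first term of $Q$ equals $\ve^{-2}\|g\|^2+O(h)$, where $g=(\Delta+1)w$.

At a boundary $\partial_xw=-\ve\kappa w/2$. We extend $w$, $w_0$, $g$, $V$ and the $a_j$ evenly across it, and divide integrals by two. In the annulus this gives functions of period $4\pi N$ in $x$. The extension preserves Eq.(\ref{eq:lead}), and
\[
(\Delta+1)w=g+\ve\Sigma ,
\]
where $\Sigma$ is a single layer on the boundary circles. Its density is bounded in $L^2(dy)$ by the trace inequality, so $\Sigma$ is bounded in $H^{-1}$. In the plane $\Sigma=0$. In all cases the Fourier transform satisfies
\begin{equation}\label{eq:conc}
\|(|\xi|-1)\hat w(\xi)\|\le C\ve .
\end{equation}

{\it Spirals.} Here
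\[
V=6a_*^2-1+6a_*^2\cos(2k_1\cdot\bx)-4qa_*\cos(k_1\cdot\bx)+O(\ve).
\]
By Eq.(\ref{eq:conc}) we may restrict $\hat w$ to a thin fixed ring around the unit circle, with error $O(\ve)$. Consider the inscribed regular hexagon with vertex $\hat k_1$. The shifts $\pm2k_1$ couple only the neighbourhoods of $\hat k_1$ and $-\hat k_1$. The shifts $\pm k_1$ couple only the neighbourhoods of the other four vertices, in two disjoint pairs. Therefore
\[
\langle w,Vw\rangle\ge\bigl[6a_*^2-1-\max(3a_*^2,2qa_*)\bigr]\|w\|^2-O(\ve).
\]
Since $2qa_*\le\sqrt3a_*\le3a_*^2$, the bracket equals $\kappa^2c_1^2\ge\kappa_1^3$.

{\it Spots.} By Eq.(\ref{eq:lead}), $V=\sum_KV_K(\ve x)e^{iK\cdot\bx}+O(h)$, where $K$ runs over $0$, $\pm k_j$, $k_i-k_j$ and $\pm2k_j$. In particular
\[
V_0=6\sum_ja_j^2-1,\qquad V_{\pm2k_j}=3a_j^2 .
\]
Each $V_K(X)$ is a constant plus a function bounded in $H^1$. Its Fourier transform is thus a measure of bounded total variation. Fix a large $R$ and cut these transforms to $[-\sqrt R,\sqrt R]$. The resulting potential $V^R$ differs uniformly from $V$ by $O(R^{-1/4}+h)$.

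We now apply the IMS localization~\cite{Cycon} in Fourier space. Let $\Gamma$ be the lattice generated by the $k_j$. Choose functions $\chi_0,\chi_1$ of $\operatorname{dist}(\xi,\Gamma)$, with $\chi_0^2+\chi_1^2=1$ and Lipschitz constants $O(1/(R\ve))$. We require $\chi_0=1$ up to distance $R\ve$ and $\chi_0=0$ beyond $2R\ve$. As Fourier multipliers they commute with each $e^{iK\cdot\bx}$, and so their commutators with $V^R$ are $O(R^{-1/2})$. Hence
\[
\langle w,V^Rw\rangle=\langle\chi_0w,V^R\chi_0w\rangle+\langle\chi_1w,V^R\chi_1w\rangle+O(R^{-1/2}).
\]

Consider $\chi_1w$ first. By Eq.(\ref{eq:conc}) we may restrict its spectrum to $\bigl||\xi|-1\bigr|\le\sqrt R\,\ve$, with error $O(R^{-1/2})$. Let $|K|$ be close to $1$ or $\sqrt3$. The unit circle crosses its translate by $K$ transversally, at two points within $O(\ve h)$ of $\Gamma$. The term with this $K$ therefore couples only frequencies within $C\sqrt R\,\ve$ of $\Gamma$, and there $\chi_1=0$ for large $R$. The terms $K=\pm2k_j$ couple small neighbourhoods of $k_j$ and $-k_j$, in three disjoint pairs. By Eq.(\ref{eq:a}),
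\[
\inf V_0-3\max_j\sup a_j^2=15a^2-1+O(\kappa)=2qa+O(\kappa)\ge qa .
\]
Consequently
\begin{equation}\label{eq:far}
\langle\chi_1w,V^R\chi_1w\rangle\ge qa\|\chi_1w\|^2-O(R^{-1/4}).
\end{equation}

Next let $\Pi$ be the part of $\chi_0$ around the six points $\pm k_j$. By Eq.(\ref{eq:conc}), $\chi_0w=\Pi w+O(\ve)$. Write
\[
\Pi w=\ve\sum_jb_j(X,Y)e^{ik_j\cdot\bx}+c.c.,\qquad\|\Pi w\|^2=2\|b\|^2,
\]
where the $b_j$ have frequencies of modulus at most $2R$. The support of $\Pi$ has width $O(R\ve)$ in $\xi_x$, so $\|\Pi\Sigma\|=O(\sqrt{R\ve})$. Expanding $1-|\xi|^2$ around each $k_j$, we get for fixed $R$
\[
\ve^{-2}\|g\|^2\ge\ve^{-2}\|\Pi g\|^2=8\sum_j\|\hat k_j\cdot\nabla b_j\|^2+o(1).
\]
In $\langle\Pi w,V^R\Pi w\rangle$, every term whose lattice vectors do not add up to zero vanishes for small $\ve$, because its spectrum omits the origin. By the definition of $\mathcal W$, the other terms add up to $\iint\mathcal W''(b,b)+O(R^{-1/4})$.

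When there is a boundary, $\Pi w$ is even in $x$. This means $b_1(-X,Y)=\bar b_1(X,Y)$ and $b_2(-X,Y)=\bar b_3(X,Y)$. The integrand of $\mathcal Q$ is then even, and the boundary conditions of Lemma~\ref{lem:2} hold. Moreover, by Eq.(\ref{eq:lead}), $w_0$ has amplitudes $i\eta_j^0/\sqrt2$ up to $o(1)$ in $L^2$. These are bounded in $H^1$, so
\[
\langle w_0,w\rangle=\sqrt2\,\langle\eta^0,\eta\rangle+O(R^{-1})+o(1).
\]
Collecting these estimates with Eq.(\ref{eq:far}), and taking $\eta^0=0$ in the plane, we obtain
\[
Q(w)\ge\mathcal Q(b)+2\tau\langle\eta^0,\eta\rangle^2+qa\|\chi_1w\|^2-O(R^{-1/4})-o(1).
\]
We apply Lemma~\ref{lem:2}, recalling that $\mathcal Q\ge0$ and $\|w\|^2=2\|b\|^2+\|\chi_1w\|^2+o(1)$. Letting first $h\to0$ and then $R\to\infty$ finishes the proof. \hfill$\square$

We turn to the spectrum. Write perturbations as $W=we_0+ze_1$. In the disc and the annulus, let $W_0=w_0e_0+O(\ve)e_1$ be the corresponding multiple of $\partial_\theta U$, so that $\mathcal LW_0=0$. In the plane let $W_0=0$. Define
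\[
\mathcal L_1W=\mathcal LW-\ve^2\langle w_0,w\rangle W_0 .
\]
Since $U$ and $r_2$ are $O(\ve)$, we have $\mathcal L_1=\zeta\Dm L+J+O(\ve^2)$, with the remainder estimated in operator norm.

Suppose that the spectrum of $\mathcal L_1$ meets $\re\gamma\ge-\ve^2$. The operator is sectorial, so it has a spectral point $\gamma$ of largest real part. This point lies on the boundary of the spectrum and is therefore an approximate eigenvalue. Choose $W$ with $\|w\|^2+\|z\|^2=1$ and $\|(\mathcal L_1-\gamma)W\|\le\ve^3$.

We claim that $\gamma=O(\ve^2)$. Put $\gamma_1=\gamma+\ve^2$, so that $\re\gamma_1\ge0$, and let $\mathsf M(p)=\gamma_1+p\Dm-J$ for $p\ge0$. Then
\[
\det\mathsf M=\gamma_1^2+t_p\gamma_1+D(p-\zeta)^2-D\zeta^2\ve^2,\qquad t_p=(1+D)p-\alpha-\beta\ge|\alpha+\beta| .
\]
If $|\gamma_1|\ge C_0\ve^2$ with $C_0$ large, then $\re(\det\mathsf M/\gamma_1)\ge t_p/2$. The entries of $\mathsf M$ are $O(|\gamma_1|+t_p)$. It follows that $\|\mathsf M^{-1}\|\le C/|\gamma_1|$ when $|\gamma_1|\le C't_p$. For $|\gamma_1|>C't_p$, with $C'$ large, a Neumann series gives the same bound. The spectral theorem for $-\zeta L$ now yields $1\le C\ve^2/|\gamma_1|$, which proves the claim.

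By Eq.(\ref{eq:NF}), the two components of the approximate eigenvalue equation are
\begin{equation}\label{eq:eig}
\begin{split}
(L+1)w-z&=O(\ve^2),\\
(L+1)z+\ve^2Vw&=-\tau\bigl(\gamma w+\ve^2\langle w_0,w\rangle w_0\bigr)+O(\ve^3+\ve^2\|z\|).
\end{split}
\end{equation}
As $L$ is self-adjoint, $\|z\|^2=\langle(L+1)z,w\rangle+O(\ve^2)=O(\ve^2)$. Thus $\|(L+1)w\|\le C_1\ve$ and $\|w\|=1+O(\ve^2)$. The first equation also gives $\langle w,(L+1)z\rangle=\|(L+1)w\|^2+O(\ve^3)$. Taking the product of the second equation with $w$, we arrive at
\[
-\tau\gamma/\ve^2=Q(w)+O(\ve).
\]
Lemma~\ref{lem:3}, applied to the real and imaginary parts of $w$, shows that $\re\gamma\le-\sigma_2\ve^2/(2\tau)$ for small $h$. Hence the whole spectrum of $\mathcal L_1$ lies in $\re\gamma\le-\sigma\ve^2$, for some fixed $\sigma\in(0,1)$.

In the plane $\mathcal L_1=\mathcal L$, which completes the proofs of Theorems~\ref{th:2} and \ref{th:5}. In the other domains both operators preserve the line spanned by $W_0$, and they induce the same operator on the quotient by this line. The spectrum of $\mathcal L$ therefore consists of a simple eigenvalue $0$ and a subset of $\re\gamma\le-\sigma\ve^2$. This proves Theorem~\ref{th:3} and the linear part of Theorem~\ref{th:4}.

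For the nonlinear part we use the generalized principle of linearized stability, Theorem 2.1 of~\cite{Pruss}. It concerns a smooth parabolic problem with maximal regularity, whose equilibria near $U$ form a $C^1$ manifold with tangent space $\ker\mathcal L$. If $0$ is semisimple and the rest of the spectrum has negative real part, then $U$ is stable, and nearby solutions converge exponentially to a point of that manifold.

On the annulus Eq.(\ref{eq:RD}) is semilinear and uniformly parabolic, so it has maximal regularity in $L^2$. Since $\ker\mathcal L$ is one dimensional, Lyapunov--Schmidt reduction places all nearby equilibria on one curve, which must be the curve of rotations of $U$. The principle therefore applies. Parabolic smoothing transfers its conclusion to the uniform norm, and Theorem~\ref{th:4} is proved.

\section{Conclusions}\label{sec:4}
The BVAM model with power-law diffusion has exactly self-similar Turing patterns for one exponent only, $\lambda=-2$. For that exponent it has linearly stable spirals, and linearly stable spot lattices with every order of rotational symmetry. The lattices with parastichy numbers $(0,n,n)$ survive a zero flux boundary, and on annuli they are nonlinear attractors for a range of exponents. Their scaling ratio, Eq.(\ref{eq:ratio}), is independent of the kinetics at leading order.

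Equation (\ref{eq:M}) also suggests why the symmetry found in~\cite{Source} varies irregularly with $\delta$: the parameter $\delta$ fixes $M$, whereas the symmetry is a greatest common divisor. The kinetic parameters of that work give $\zeta\approx0.416$, $\ve\approx0.31$ and $q\approx2.9$. For each self-similar pattern reported there, Table~\ref{tab:1} lists the triple with the same symmetry whose $\delta_M$ is nearest. The reported values lie within $15\%$ of $\delta_M$. This is only a consistency check. We have not estimated $h_0$ or $\kappa_0$, and we do not claim that those simulations fall within the theorems.

\begin{table}[ht]
\caption{Values of $\delta$ reported in~\cite{Source} for $\lambda=-1.95$, compared with Eq.(\ref{eq:M}).}
\label{tab:1}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Symmetry $n$ & 2 & 3 & 4 & 5 & 6\\
Reported $\delta$ & 0.0107 & 0.0110 & 0.0069 & 0.0115 & 0.0074\\
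Parastichy numbers & $(2,4,6)$ & $(3,3,6)$ & $(4,4,8)$ & $(0,5,5)$ & $(0,6,6)$\\
$\delta_M$ & 0.0111 & 0.0116 & 0.0065 & 0.0125 & 0.0087
\end{tabular}
\end{ruledtabular}
\end{table}

Our constructions hold near onset and for a weak quadratic reaction. In the plane and the disc, the stability proved here is linear and is measured in the area norm, which gives little weight to the smallest generations. Nonlinear stability in those domains remains open. So do chiral lattices with a zero flux boundary, and the structure of the core of the disc when $\lambda$ is slightly larger than $-2$.

\end{document}
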